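\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand\sB{{\mathcal B}}
\newcommand\sC{{\mathcal C}}
\newcommand\sD{{\mathcal D}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sI{{\mathcal I}}
\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
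\newcommand\sR{{\mathcal R}}
\newcommand\sS{{\mathcal S}}
\newcommand\sU{{\mathcal U}}
\newcommand\sV{{\mathcal V}}
\newcommand\sW{{\mathcal W}}
\newcommand\fm{{\mathfrak m}}

\title[Murphy's law for instantons on the flag variety]{Murphy's law for instanton bundles on the flag variety F(0,1,2)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flag variety, instanton bundles, moduli spaces, Mn\"ev universality}
\subjclass[2020]{14D20, 14J60}

\begin{document}
\maketitle

\begin{abstract}
Let $F:=F(0,1,2)$ be the flag threefold, the twistor space of the complex projective plane. We prove that the irreducible components of the moduli spaces $MI^s_F(k)$ of stable rank two instanton bundles on $F$ are universal: given an affine variety $X$ over $\Qbar$, for every large charge $k$ some component has an open subset that maps smoothly onto $X$. Hence these components have arbitrary singularities and need not be unirational. Their number tends to infinity with $k$. The main step is a method for forcing a section of a twisted instanton to persist along a whole component of the moduli space.
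\end{abstract}

\section*{Introduction}
The Ward correspondence turns self-dual $SU(2)$-connections into rank two holomorphic bundles on a twistor space. On the four-sphere it leads to the instanton bundles on $\pp^3$ (cf. \cite{AW}, \cite{AHDM}). By a theorem of Hitchin \cite{Hit} there is exactly one other projective twistor space, namely the flag variety $F:=F(0,1,2)$, which lies over $\pp^2$. The bundles arising there were first studied in \cite{Bu} and \cite{Don}.

Their algebraic theory is due to Malaspina, Marchesi and Pons-Llopis \cite{MMP}. An \emph{instanton bundle} of charge $k$ on $F$ is a $\mu$-semistable rank two bundle $\sE$ with
$$c_1(\sE)=0,\qquad c_2(\sE)=kh_1h_2,\qquad H^0(\sE)=H^1(\sE(-1,-1))=0.$$
We write $MI_F^s(k)$ for the moduli space of the $\mu$-stable ones. The basic questions about such a space, recalled in \cite{MMP}, are whether it is smooth, irreducible and rational. For $\pp^3$ the first two are the subject of \cite{JV}, \cite{T1} and \cite{T2}, and for other Fano threefolds of Picard number one they are discussed in \cite{Fa} and \cite{Kuz}. On $F$, it is shown in \cite{MMP} that $MI^s_F(k)$ has a generically smooth component of dimension $8k-3$, and the loci of 't Hooft bundles are described in \cite{AMMP}.

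In this paper we show that all three questions have a negative answer, in a very strong sense (see Theorem \ref{main}).

\begin{theoremint}\label{A}
Let $X$ be an irreducible affine variety defined over $\Qbar$. For every sufficiently large $k$ there are an irreducible component $\sD$ of $MI^s_F(k)$, a Zariski open subset $\sD^\circ\subset\sD$ and a smooth surjective morphism $\sD^\circ\to X$.
\end{theoremint}

Here $\sD$ carries its reduced structure. Following Vakil \cite{Va}, let us call \emph{singularity type} a class for the equivalence relation generated by smooth morphisms of pointed schemes.

\begin{theoremint}\label{B}
\begin{enumerate}
\item[i)] Every singularity type of an irreducible variety over $\Qbar$ occurs on a component of $MI^s_F(k)$ for all large $k$. In particular $MI_F^s(k)$ is singular for large $k$, and it has components that are neither normal nor Cohen--Macaulay.
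\item[ii)] Given $g\ge1$, for all large $k$ some component of $MI^s_F(k)$ dominates an abelian variety of dimension $g$. Such a component is not unirational.
\item[iii)] The number of irreducible components of $MI^s_F(k)$ tends to infinity with $k$.
\end{enumerate}
\end{theoremint}

Statements of this kind are known as Murphy's law. Vakil deduced it for many moduli spaces, including moduli of stable sheaves, from Mn\"ev's universality theorem for configurations of points and lines. We start from the same theorem. In \cite{Va}, however, the ambient variety is allowed to vary. Here the threefold is fixed, the rank is two, and the whole cohomology of $\sE(-1,-1)$ has to vanish.

We construct our bundles from the zero schemes of sections of $\sE(a,0)$. These are curves on which $\sO(a-1,-1)$ is a theta characteristic without sections, and we call them \emph{theta curves}. We first encode configurations in theta curves (Theorem \ref{curves}). The real difficulty comes next. The group $H^1(\sE(a,0))$ is huge, so there is no reason for the section, and with it the curve, to survive a deformation of $\sE$. We overcome this as follows (see Theorem \ref{persist}).

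\begin{theoremint}\label{C}
Let $a\geq62$ be even and let $Y_1$ be any theta curve. For every sufficiently large $k$ there is a stable $k$-instanton $\sE$ such that $Y_1$ is open and closed in the zero scheme of a section of $\sE(a,0)$, and such that $H^0(\sE'(a,0))\neq0$ for every $\sE'$ in some irreducible component of $MI^s_F(k)$ through $\sE$.
\end{theoremint}

The idea is to raise the charge by performing elementary transformations along certain nodal plane curves and smoothing the result. Each step preserves the section and adds more parameters than the expected dimension allows. After many steps a dimension count stabilizes, and this forces the family of nodal curves to deform along a whole component. Each deformed curve carries a line subbundle. We show that these subbundles agree wherever two curves meet, and so they glue to the required section.

Raising the charge by elementary transformations along rational curves is the method of \cite{Fa}, \cite{JMT} and \cite{MMP}. Degenerations of instantons on $\pp^3$ along plane curves with a theta characteristic are studied in \cite{Han} and \cite{Pe}, and a form of the obstruction $\beta$ of Section \ref{sec:boundary} appears in \cite[Section 4.2]{Han}.

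The paper is organized as follows. Section \ref{sec:prelim} sets up the Serre correspondence. In Section \ref{sec:curves} we prove universality for theta curves. Section \ref{sec:boundary} describes the limits of bundles that are singular along a plane curve. In Section \ref{sec:construction} we construct our families of instantons by induction. Section \ref{sec:persist}, the heart of the paper, proves Theorem \ref{C}. Theorems \ref{A} and \ref{B} are deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}
We work over $\cc$. Varieties are integral, and irreducible components carry the reduced structure. Curves are Cohen--Macaulay of pure dimension one. The word ``near'' refers to the classical topology.

Let $F=\{(x,\ell)\in\pp^2\times\pp^{2\vee}\mid x\in\ell\}$. Let $p:F\to\pp^2$ be the first projection, with fibres $f_z=p^{-1}(z)$. We denote by $h_1,h_2$ the pull-backs of the two hyperplane classes and put $\sO(i,j)=\sO(ih_1+jh_2)$. Then $\omega_F=\sO(-2,-2)$ and $h_1h_2=h_1^2+h_2^2$. A curve $Y$ with degrees $d_i(Y)=h_i\cdot Y$ has class $d_2h_1^2+d_1h_2^2$. For the cohomology of line bundles we refer to \cite[Section 1]{MMP}.

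Let $\sM$ be the disjoint union of the moduli schemes of $\mu$-stable rank two sheaves on $F$ with $c_1=0$ and $c_3=0$. It has a universal family \'etale locally. By Serre duality, $MI^s_F(k)$ is the open subset of bundles with $c_2=kh_1h_2$ and
\begin{equation}\label{vanishing}
H^i(\sE(-1,-1))=0\quad\text{for all }i.
\end{equation}

\subsection{Residues and the Serre correspondence}
Fix $a\geq2$ and put $L=\sO(a,0)$. The space of \emph{residues} on a curve $W\subset F$ is
$$\Res(W):=H^0(\omega_W(2-2a,2))=\{\xi\in H^2_W(F,L^{-2})\mid\sI_W\xi=0\}.$$
Residues on different curves can be added, and a residue is determined by its germs at the generic points of $W$. As $H^1(L^{-2})=0$, there is an exact sequence
$$0\to H^1(F\setminus W,L^{-2})\to H^2_W(F,L^{-2})\xrightarrow{\ob}H^2(F,L^{-2})=H^0(\sO_{\pp^2}(2a-3))^*.$$

\begin{definition}
A \emph{theta curve} is a locally complete intersection curve $Y\subset F$ with $H^0(\sO_Y(a-1,-1))=0$, together with a nowhere vanishing $\xi\in\Res(Y)$. We denote by $\sS$ the scheme of theta curves, and by $\sS^0\subset\sS$ the reduced locus where $\ob(\xi)=0$.
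\end{definition}

The ideal of $Y$ is the annihilator of $\xi$, so we often write just $\xi$. The sum of theta curves with disjoint supports is an \'etale morphism from an open subset of $\sS\times\sS$ to $\sS$.

By the Serre correspondence (cf. \cite[Section 1]{Ha1}), the points of $\sS^0$ correspond to the extensions
\begin{equation}\label{serre}
0\to L^{-1}\xrightarrow{s}\sE\to\sI_Y\otimes L\to0
\end{equation}
in which $\sE$ is a bundle satisfying \eqref{vanishing}. Indeed $L^{\pm1}(-1,-1)$ has no cohomology, and $\sO_Y(a-1,-1)$ is a square root of $\omega_Y$. We call $\xi$ the residue of $(\sE,s)$. We have $c_2(\sE)=kh_1h_2$ if and only if
\begin{equation}\label{balance}
d_1(Y)=k,\qquad d_2(Y)=k+a^2.
\end{equation}
Let $\sM_a\subset\sM$ be the reduced, locally closed set of stable bundles of this form with $h^0(\sE\otimes L)=1$. In a family over $\sM_a$ the sections form a line bundle. Hence the preimage of $\sM_a$ in $\sS^0$ is a $\cc^*$-bundle over $\sM_a$.

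For a local section $v$ of $\sE$, let $\nu_v$ be the nilpotent endomorphism $v'\mapsto(v\wedge v')v$. A class $\eta\in H^1(U,L^{-2})$ on a subscheme $U\subset F$ allows us to \emph{twist} $\sE_{|U}$ by the cocycle $1+\eta\nu_s$. The twisted bundle still has the section $s$. Off $Y$ the sequence \eqref{serre} is an extension of line bundles with class $\xi$, and twisting replaces this class by $\xi+\eta$.

\subsection{Adding fibres}
Each fibre $f_z$ is a theta curve. We have $\Res(f_z)=\cc$, and the obstruction of a generator is evaluation at $z$. We call a finite set $N\subset\pp^2$ \emph{rich} if, for every $z\in N$, no non-zero section of any $\sO(i,j)$ with $i+j\leq4a$ vanishes on $p^{-1}(N\setminus z)$. A general set of large cardinality is rich.

\begin{lemma}\label{rich}
Let $N$ be rich. Then every element of $H^2(L^{-2})$ is the obstruction of a nowhere vanishing residue on $p^{-1}(N)$. Moreover, if $Y\supset p^{-1}(N)$ in \eqref{serre}, then $\sE\in\sM_a$.
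\end{lemma}
\begin{proof}
Any $|N|-1$ of the evaluations span $H^2(L^{-2})$, which gives the first claim. For the second, \eqref{serre} gives $h^0(\sE\otimes L)=1$ and $H^0(\sE(i,j))=0$ for $i+j\leq0$. The latter is $\mu$-stability.
\end{proof}

\section{Theta curves and configurations of lines}\label{sec:curves}
In this section we prove that the components of $\sS$ are universal.

A \emph{configuration} $K$ consists of finite sets of points and lines with an incidence relation. Let $\sR(K)$ be the scheme of its realizations by distinct points and distinct lines of $\pp^2$ having exactly these incidences. We use Mn\"ev's theorem \cite{Mn} in the form of \cite[Th\'eor\`eme I.14]{La}; see also \cite{LV}.

\begin{theorem}[Mn\"ev, Lafforgue]\label{mnev}
For every affine scheme $X_0$ of finite type over $\mathbb Z$ there is a configuration $K_0$, whose lines are those joining two of its points, such that $\sR(K_0)$ is a $PGL_3$-torsor over an open subset of some $X_0\times\mathbb A^n$ that surjects onto $X_0$.
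\end{theorem}

The tangent space to $\sR(K)$ at a realization is the kernel of the difference map
$$\bigoplus_zT_z\pp^2\oplus\bigoplus_\ell H^0(\sN_\ell)\longrightarrow\bigoplus_{z\in\ell}T_z\pp^2/T_z\ell.$$
Let $\Ob$ be the cokernel. For a point $z$ of the configuration, let $\Ob_z\subset\Ob$ be the image of the summands $T_z\pp^2/T_z\ell$ with $\ell\ni z$.

\begin{lemma}\label{config}
Let $X$ be an affine variety defined over $\Qbar$. For some $m$ there are connected configurations $K$, with arbitrarily many points and at most $m$ points on each line, having the following properties.
\begin{enumerate}
\item[i)] $\sR(K)$ has an integral connected component $\sR$ with a smooth surjective $PGL_3$-invariant morphism to $X$. The image of a realization depends only on its unlabelled sets of points and lines.
\item[ii)] At a general point of $\sR$ we have $\dim\sum_{z\in B}\Ob_z\geq|B|$ for every set $B$ of points.
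\end{enumerate}
\end{lemma}
\begin{proof}
For $n\geq11$ consider the generalized Desargues configuration $D_n$. Its points are the pairs and its lines are the triples in $\{1,\dots,n\}$. Every realization over a local ring has the form $z_{ij}=[v_i-v_j]$. To see this, put $v_1=0$, lift $z_{12}$ to $v_2$, and lift $z_{1j}$ to the unique $v_j$ with $z_{2j}=[v_2-v_j]$. Then $z_{ij}$ is the intersection of the lines $\{1,i,j\}$ and $\{2,i,j\}$. So $\sR(D_n)$ is open in $\pp^{3n-4}$.

At a general realization, the function $\varphi(B)=\dim\sum_{z\in B}\Ob_z-|B|$ is submodular and invariant under the symmetric group. Its minimizers are closed under intersection. The smallest one is therefore invariant, so it is either empty or the set of all points. On the latter $\varphi\geq\binom n3-3\binom n2\geq0$. Hence ii) holds for $D_n$.

Now $X$ is a connected component of $X_0\otimes\cc$ for some $X_0$ as in Theorem \ref{mnev}. At each point of $K_0$ attach a copy of some $D_n$ by one of its points, and call the result $K$. Choose the sizes $n$ large and far apart. Then each point of $K_0$ is recognized in $K$ by the number of lines through it. The map $\sR(K)\to\sR(K_0)$ is smooth and surjective with irreducible fibres, which gives i). The copies of $D_n$ partition the points of $K$, and $\Ob$ surjects onto the direct sum of their spaces $\Ob$. This gives ii).
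\end{proof}

\begin{theorem}\label{curves}
Let $X$ and $m$ be as above and let $a>2m$. There is a $PGL_3$-invariant locally closed subvariety $\sS_X\subset\sS$, dense in an irreducible component, with a smooth surjective morphism $\sS_X\to X$ that depends only on the curve $Y$ up to $PGL_3$. The curves of $\sS_X$ are connected, satisfy $d_2>4a^2$, and have irreducible components that $p$ maps onto lines.
\end{theorem}
\begin{proof}
Take $K$ as in Lemma \ref{config}, with more than $2a^2$ points.

\emph{Step 1: the curves.} Consider a realization in $\sR$, and let $n_\ell$ be the number of its points on the line $\ell$. Choose pairwise disjoint sections $C_\ell$ of the ruled surfaces $p^{-1}(\ell)\to\ell$ with $d_2(C_\ell)=a-n_\ell$. Let $V$ be the union of the first order neighbourhoods of the fibres $f_z$ over the points of the realization, and put $W=V\cup\bigcup C_\ell$. Since $V$ meets $C_\ell$ in $n_\ell$ double points, we have an exact sequence
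$$0\to\omega_V(2-2a,2)\to\omega_W(2-2a,2)\to\bigoplus\sO_{C_\ell}\to0,$$
whose first term has no $H^1$. So the choices of a realization, of the $C_\ell$ and of $\xi\in\Res(W)$ form a variety $P$, smooth over $\sR$.

Fix a point $z$ and trivialize $p$ near it, with fibre coordinate $\zeta$. Let $\ell_1,\dots,\ell_r$ be the lines through $z$, and let $C_{\ell_i}$ meet $f_z$ at $\zeta_i\neq\infty$. At the other points of $f_z$, the residue $\xi$ is a linear form on $\sO_{\pp^2}/\fm_z^2$. Its restriction to $\fm_z/\fm_z^2$ is a tangent vector
$$w(\zeta)=w_0+\sum_{i=1}^r\frac{w_i}{\zeta-\zeta_i},\qquad w_i\in T_z\ell_i.$$
The vector $w_0$ is arbitrary. We shrink $P$ so that all $w_i$ are non-zero and $w$ has no zeros. It still surjects onto $\sR$.

For a fixed realization, all the parameters $w_0,w_i,\zeta_i$ at all the points $z$ can be given independent general values. Indeed, $C_\ell$ and the residue along it are given by a section $(\tau_1,\tau_2)$ of $\Omega_{\pp^2}(1+a-n_\ell)_{|\ell}$. In a local frame $\zeta_i=\tau_1(z)/\tau_2(z)$, and $w_i$ is a fixed vector times $\tau_2(z)^{-2}$. Since $a>2n_\ell$, the values of this section at $n_\ell$ points are arbitrary.

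The annihilator of $\xi$ defines the union $Y$ of the curves $C_\ell$ and of the double structures on the fibres $f_z$ in the direction $w(\zeta)$. Take affine coordinates $x,y$ at $z$ with $\ell_i=\{y=0\}$. Let $C_{\ell_i}$ be given by $\zeta=\zeta_i(x)$ and put $u=\zeta-\zeta_i(x)$. Write the slope of $w(\zeta_i+u)$ as $u\sigma(u)$. Near $C_{\ell_i}\cap f_z$ the equations of $Y$ are then
$$y=xu\sigma(u),\qquad x^2u=0.$$
So $Y$ is a locally complete intersection. The line bundle $\omega_Y(2-2a,2)$ has degree zero on each reduced component, and $\xi$ generates it generically, hence everywhere.

A section of $\sO_Y(a-1,-1)$ vanishes on the reduced fibres. On $C_\ell$ it has degree $n_\ell-1$ and $n_\ell$ zeros, so it vanishes there too. On a double fibre it is then a section of $\sO_{\pp^1}(r-1)$ with $r$ zeros. Hence it is zero, and we have a morphism $P\to\sS$.

\emph{Step 2: deformations.} Consider a deformation of $(Y,\xi)$ over $\cc[t]/t^3$. In the coordinates above it has equations
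$$y=xu\sigma(u)+t\,b(x,u)+O(t^2),\qquad x^2u=t\bigl(c_0(u)+xc_1(u)+x^2c_2(x)\bigr)+O(t^2).$$
Over each $\zeta\neq\zeta_1,\dots,\zeta_r$ we get a subscheme of length two of the affine plane. It has a centre of mass and a variance, defined by half the traces of the position vector and of its centred tensor square.

The leading term of the variance is a multiple $\kappa(\zeta)w(\zeta)^{\otimes2}$. At order $t$ the discriminant in $x$ is a constant times $c_0(u)/u$. So $\kappa$ is regular on $f_z$ and vanishes at the $\zeta_i$. Hence $\kappa=0$ and $c_0=0$. The centre of mass is then
$$t\Bigl(v_z+\sum\frac{\epsilon_iw_i}{\zeta-\zeta_i}\Bigr)+O(t^2),$$
where $v_z\in T_z\pp^2$ and the $x$-component of $\epsilon_iw_i$ is $c_1(0)/2$. At order $t^2$ the discriminant is $c_1(0)^2/u^2+O(1/u)$. So the corresponding function $\kappa$ is a constant $\kappa_z$, and
\begin{equation}\label{signs}
\epsilon_1^2=\dots=\epsilon_r^2=\kappa_z.
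\end{equation}

Along $C_{\ell_i}$, for $x\neq0$, the first order displacement is
$$\dot u=c_1(0)/x+c_2(x),\qquad\dot y=b(x,0)+\sigma(0)\bigl(c_1(0)+xc_2(x)\bigr).$$
Thus $\dot y$ has no pole, and the displacement of $p(C_\ell)$ is a global section $\dot\ell\in H^0(\sN_\ell)$. The $y$-component of the centre of mass at $\zeta_i$ is $t(b(0,0)+\sigma(0)c_1(0)/2)$. Comparing the two expressions we get
\begin{equation}\label{displacement}
\dot\ell_i(z)-v_z\equiv\epsilon_iw_0+\sum_{j\neq i}\frac{(\epsilon_i+\epsilon_j)w_j}{\zeta_i-\zeta_j}\pmod{T_z\ell_i}.
\end{equation}

By \eqref{signs} and \eqref{displacement}, we have $\sum_z\sqrt{\kappa_z}\,o_z=0$ in $\Ob$. Here $o_z\in\Ob_z$ is the class of the right-hand side of \eqref{displacement} for some choice of signs $\epsilon_i=\pm1$. For fixed signs, the classes $o_z$ span $\Ob_z$ as the parameters at $z$ vary. Indeed, if $\epsilon_i=\epsilon_j$ for some $j\neq i$, the coefficient of $w_j/(\zeta_i-\zeta_j)$ gives the $i$-th summand. If $\epsilon_i$ differs from all the other signs, the term in $w_0$ gives that summand modulo the image of $T_z\pp^2$.

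Rado's theorem \cite{Ra} states that subsets of a vector space have linearly independent representatives if any $n$ of them span a space of dimension at least $n$, for all $n$. By Lemma \ref{config} ii), at a general point of $P$ the $o_z$ are therefore independent for every choice of signs. So all $\epsilon_i$ vanish there.

\emph{Step 3: conclusion.} If all $\epsilon_i$ vanish, then $(v_z,\dot\ell)$ is tangent to $\sR$ and the displacements of the $C_\ell$ are regular. After subtracting a tangent vector of $P$ we may assume that these are all zero. The first order deformation of $Y$ then stays inside $W$, and that of $\xi$ stays inside $\Res(W)$. So it comes from a tangent vector of $P$.

Every vector in the tangent cone of $\sS$ extends to $\cc[t]/t^3$. Hence $\sS$ has dimension at most $\dim P$ at the image of a general point of $P$.

The same description shows that $P\to\sS$ is unramified. Its fibres are the orbits of the finite group of relabellings preserving $\sR$, which acts freely. If one of our curves specializes to another, then the double fibres and the curves $C_\ell$ specialize bijectively, so the specialization lifts to $P$. Thus the quotient of $P$ is a locally closed subvariety $\sS_X\subset\sS$, and it has the stated properties.
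\end{proof}

\section{Sheaves singular along a plane curve}\label{sec:boundary}
In this section we find a necessary condition for an elementary transformation along a plane curve to be a limit of bundles. From now on
$$a=2e,\qquad d=2e-1,\qquad e\geq31.$$

For $o\in\pp^2$, the surface $S_o=\{(x,\ell)\in F\mid o\in\ell\}$ is the blow-up of $\pp^2$ at $o$. Let $\sC$ be the variety of curves $\Gamma=S_o\cap p^{-1}(\bar\Gamma)$, where $\bar\Gamma$ is an integral plane curve of degree $d$ and $o\notin\bar\Gamma$. It has dimension $\binom{d+2}2+1$. We identify $\Gamma$ with $\bar\Gamma$, and write $2\Gamma$ for its double in $S_o$. Both $h_1$ and $h_2$ restrict to $\sO_\Gamma(1)$, and $\sN_\Gamma=\sO_\Gamma(d)\oplus\sO_\Gamma(1)$. Hence
$$H^1(\sN_\Gamma)=H^1(\sO_\Gamma(1))=H^0(\sO_{\pp^2}(d-4))^*.$$
Each $x\in\pp^2$ gives an evaluation $\ev_x$ in this space, defined up to a scalar.

\begin{lemma}\label{hilb}
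$\sC$ is open in the reduced Hilbert scheme of $F$. The obstruction to extending a deformation of $\Gamma\in\sC$ from $\cc[t]/t^n$ to $\cc[t]/t^{n+1}$ is a multiple of $\ev_o$.
\end{lemma}
\begin{proof}
Near $\Gamma$ the Hilbert scheme is the zero scheme of a Kuranishi map $\Phi:H^0(\sN_\Gamma)\to H^1(\sN_\Gamma)$. We have $h^0(\sN)=\dim\sC+1$ at every point of $\sC$. So $\sC$ is a smooth hypersurface $\{\epsilon=0\}$ and $\Phi=\epsilon^2\Phi_2$. It suffices to show that $\Phi_2(0)$ is a non-zero multiple of $\ev_o$.

The section $\Gamma$ of $p^{-1}(\bar\Gamma)\to\bar\Gamma$ is defined by the restriction of
$$0\to\sO(-1)\to\Omega_{\pp^2}(1)\to\sI_o\to0.$$
Its extension class $c\in H^1(\sO_\Gamma(-1))=H^0(\sO_{\pp^2}(d-2))^*$ is non-zero, since $\Omega(1)_{|\bar\Gamma}$ has no sections. It is killed by the linear forms vanishing at $o$, so it is evaluation at $o$. The second order obstruction to moving the section in the direction $v\in H^0(\sO_\Gamma(1))$ is $\pm v^2c=\pm v(o)^2\ev_o$.
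\end{proof}

\begin{definition}
A \emph{bubble} on a bundle $\sE\in\sM$ is a pair $b=(\Gamma,A)$, where $\Gamma\in\sC$ and $A\subset\sE_{|\Gamma}$ is a line subbundle with $A^{-2}\cong\det\sN_\Gamma=\sO_\Gamma(2e)$. We put
$$\sF(\sE,b)=\ker(\sE\to\sE_{|\Gamma}/A)\in\sM.$$
Let $\beta(b)\in H^1(A^{-2}(-d))\cong H^1(\sO_\Gamma(1))$ be the obstruction to extending $A$ to a subbundle of $\sE_{|2\Gamma}$. We define two closed sets of bubbles:
\begin{align*}
\sB(\sE)&=\{b\mid\beta(b)\in\cc\ev_o\},\\
\sB^+(\sE)&=\{b\mid\beta(b)\in\cc\ev_o+\cc\ev_q\text{ for some }q\in\Gamma\}.
\end{align*}
We write $\sB$ for the space of pairs $(\sE,b)$ with $b\in\sB(\sE)$.
\end{definition}

\begin{proposition}\label{boundary}
Let $\sD\subset\sM$ be a subvariety containing $\sF(\sE,b)$ whose general member is locally free. Near $\sF(\sE,b)$, the members of $\sD$ that are not locally free form the zero set of one function. Each of them is $\sF(\sE',b')$ for a unique $(\sE',b')\in\sB$.
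\end{proposition}
\begin{proof}
Locally $\sF(\sE,b)\cong\sI_\Gamma\oplus\sO$. So a deformation has local generators $m_1,m_2,m_3$ and one relation
\begin{equation}\label{relation}
ym_1-xm_2+\lambda m_3=0,
\end{equation}
where $x,y$ deform the equations of $\Gamma$ and $\lambda$ deforms $0$. Its singular set is $\{x=y=\lambda=0\}$.

This set cannot be finite and non-empty. Otherwise the sheaf would be reflexive with $c_3>0$, by \cite[Proposition 2.6]{Ha2} or \cite[Section 1]{MMP}. If along an arc it contains a curve, that curve specializes to all of $\Gamma$, which is integral. Then $\lambda$ vanishes on the reduced locus $\{x=y=0\}$. So a nearby sheaf is singular exactly when $\lambda$ vanishes at the point where $\{x=y=0\}$ meets a fixed transversal to $\Gamma$. In that case it equals $\ker(\sE'\to\sE'_{|\Gamma'}/A')$. Here $\sE'$ is its double dual, $\Gamma'\in\sC$ by Lemma \ref{hilb}, and these data vary in families.

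It remains to show that $(\Gamma',A')\in\sB(\sE')$. We drop the primes and choose a smoothing over $\cc[[t]]$. On $\{x=y=0\}$ the function $\lambda$ vanishes only along the special fibre. So we may take $\lambda=t^n$ in \eqref{relation}, and the singular scheme is a flat deformation $\Gamma_n$ of $\Gamma$ over $\cc[t]/t^n$. The equations $x,y$ define a local lifting of $\Gamma_n$ to $\cc[t]/t^{n+1}$. At $t=0$ we have $(m_1,m_2,m_3)=(xu_1,yu_1,u_2)$ for a frame $u_1,u_2$ of $\sE$, and $u_2$ spans $A$.

The line spanned by $u_2$ in $\sE/\sI_\Gamma^2\sE$ depends only on the local lifting. Indeed, a linear change of $x,y$ only multiplies $m_3$ by a unit. Also, two systems of generators with the same relation agree up to a unit modulo $(x,y,t^n)$, because this sequence is regular. On the other hand, replacing $(x,y)$ by $(x+t^nv_1,y+t^nv_2)$ replaces $m_3$ by $m_3-v_2m_1+v_1m_2$. This replaces $u_2$ by $u_2+(v_1y-v_2x)u_1$.

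We obtain a map from the $\sN_\Gamma$-torsor of liftings of $\Gamma_n$ to the $\sN_\Gamma^\vee\otimes A^{-2}$-torsor of first order extensions of $A$. It is equivariant for a skew isomorphism $\sN_\Gamma\to\sN_\Gamma^\vee\otimes A^{-2}$. Hence $A^{-2}\cong\det\sN_\Gamma$, and $\beta$ is, up to a scalar, the obstruction to lifting $\Gamma_n$. We conclude by Lemma \ref{hilb}.
\end{proof}

\section{Construction of instantons}\label{sec:construction}
In this section we construct, by induction, families of instantons with a section of $\sE\otimes L$.

\subsection{A family of nodal curves}
Choose general linear forms $l_i,c_i$ on $\pp^2$ for $i=1,\dots,e$. Put $G=l_1\cdots l_e$ and $\phi_i=c_i(G/l_i)^2$. Consider the plane curves of degree $d$ with equation
\begin{equation}\label{system}
\gamma=\phi_1+\dots+\phi_e+Gw,\qquad w\in H^0(\sO_{\pp^2}(e-1)).
\end{equation}
They meet $\{G=0\}$ only at the \emph{base points} $z_{ij}=\{l_i=l_j=0\}$ and $z_i=\{l_i=c_i=0\}$. By Bertini's theorem, a general one is integral, with nodes at the $z_{ij}$ and no other singularities.

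To each base point $z$ we attach a germ $g_z\in\sO_{\pp^2,z}$, namely $\phi_i-\phi_j$ at $z_{ij}$ and $l_i$ at $z_i$. These germs cut out an effective Cartier divisor $D$ of degree $ed$ on the curve.

\begin{lemma}\label{layers}
Let $\bar\Gamma$ be a general curve \eqref{system}.
\begin{enumerate}
\item[i)] $\sO_{\bar\Gamma}(2D)\cong\sO_{\bar\Gamma}(2e)$, and $\sO_{\bar\Gamma}(2e-2)(-D)$ is a theta characteristic without sections.
\item[ii)] Suppose that a curve of degree $d$ near $\bar\Gamma$ is singular at all $z_{ij}$, passes through all $z_i$, and satisfies $\sO(2D)\cong\sO(2e)$. Then it is of the form \eqref{system}.
\end{enumerate}
\end{lemma}
\begin{proof}
Restriction to the lines $l_i=0$ shows that a curve which is singular at the $z_{ij}$ and passes through the $z_i$ has an equation $\sum t_i\phi_i+Gw$. Near $z_{ij}$ choose coordinates with $\phi_i=x^2$ and $\phi_j=y^2$. The tangent cone is $t_ix^2+t_jy^2+\alpha xy$, with $\alpha$ general.

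The function $g_z/G$ is a unit on each of the two branches. So $\sO(D)\otimes\sO(-e)$ is trivial on the normalization. It is glued at $z_{ij}$ by the ratio of the values of $x/y-y/x$ on the two branches. The sum of these values is $(1/t_j-1/t_i)\alpha$, so the ratio is $-1$ exactly when $t_i=t_j$. This proves ii). It also shows that on $\bar\Gamma$ we have $\sO(D)=\sO(e)\otimes\varepsilon$, where $\varepsilon$ is glued by $-1$ at every node.

As $\omega_{\bar\Gamma}=\sO(2e-4)$, it remains to see that $\sO(e-2)\otimes\varepsilon$ has no sections. Evaluation at the $\binom e2$ nodes is bijective on forms of degree $e-2$, as the forms $G/l_il_j$ show. By duality, every section of $\sO(e-2)$ on the normalization is such a form. If it takes opposite values on the two branches at each node, then it vanishes at the nodes, so it is zero.
\end{proof}

We call \emph{layers} the curves $\Gamma\in\sC$ lying over general curves \eqref{system}. They form a variety of dimension
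\begin{equation}\label{rho}
\rho=\binom{e+1}2+2>8d+1.
\end{equation}
The inequality is the reason for assuming $e\geq31$.

\subsection{Gluing a curve}

\begin{lemma}\label{glue}
Let $(\sE,s)$ have residue $(Y,\xi)\in\sS^0$, and suppose that the fibres over a rich set $N$ are connected components of $Y$. Let $C\subset F$ be a curve that $p$ maps isomorphically onto an integral curve $\{\gamma=0\}$ missing $N$. Let $D$ be an effective Cartier divisor on $C$, cut out by germs $g_z\in\sO_{\pp^2,z}$. Assume that:
\begin{enumerate}
\item[a)] $Y\cap C=D$ as schemes;
\item[b)] $\sI_Y\subset(g_z,\gamma^2)$ along $f_z$, for each $z\in p(D)$;
\item[c)] $\sO_C(a-1,-1)(-D)$ is a theta characteristic without sections.
\end{enumerate}
Let $\hat C$ be the divisor $C+2p^*D$ on the surface $\{\gamma=0\}\subset F$. Then there is a residue $\eta_C$ on $\hat C\sqcup p^{-1}(N)$, independent of $\sE$, with the following property. There is a flat family of sheaves $\sF_t$ such that $\sF_0=\ker(\sE\to L_{|C}(-D))$ and, for general $t$, $\sF_t$ is the bundle with residue $\xi+t\eta_C\in\sS^0$.
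\end{lemma}
\begin{proof}
By c) there is an exact sequence
$$0\to\sO_{2p^*D}\to\omega_{\hat C}(2-2a,2)\to\sO_C\to0,$$
whose first term has no $H^1$. So some residue on $\hat C$ is a generator along $C$. We add a residue on $p^{-1}(N)$ that cancels its obstruction, and call the sum $\eta_C$. Twist $\sE$ by $t\eta_C$ on the complement of $\hat C\cup p^{-1}(N)$, and let $\sF$ be the reflexive extension to $F\times\mathbb A^1$.

We compute $\sF$ locally. Along $p^{-1}(N)$ the residues are only rescaled, so $\sF$ is locally free there for small $t$. Near a point of $\hat C$, let $\gamma,\zeta$ be equations of $C$ and let $g=g_z$. We take $\zeta=1$ away from $C$ and $g=1$ away from $p^*D$. Then $\eta_C$ is represented by $r/(g^2\zeta\gamma)$ on the cover $\{g\zeta\neq0\}\cup\{\gamma\neq0\}$, with $r$ a unit along $C$.

By b) we can write $s=gv+\gamma^2v'$, and by a) the section $v$ does not vanish on $C$. Since $\nu_s\equiv g^2\nu_v$ modulo $\gamma^2$ and $\nu_v^2=0$, the matrix
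$$\Bigl(1+\frac{tr}{g^2\zeta\gamma}\nu_s\Bigr)\Bigl(1-\frac{tr}{\zeta\gamma}\nu_v\Bigr)$$
is regular on $\{g\zeta\neq0\}$. So we may use the cocycle $1+\frac{tr}{\zeta\gamma}\nu_v$ instead.

Away from $C$ this cocycle is a coboundary, and $\sF$ is locally free. Near a point of $C$ it defines the module with three generators and the relation $\gamma m_1-\zeta m_2+trm_3=0$, where $m_3=v$. This module is reflexive and flat over $t$. It is locally free for $t\neq0$, and at $t=0$ it is the kernel of $\sE\to\sE_{|C}/v$.

Finally, $\sF_0$ satisfies \eqref{vanishing} by c). Hence so does the general $\sF_t$.
\end{proof}

\subsection{Base case of the induction}
Fix any theta curve $(Y_1,\xi_1)$. Choose two general families of layers $\sL_1,\sL_2$, built on forms $G_1,G_2$. Choose also a general point $z_0$, and let $\sL_0$ be the pencil of lines $\ell\times\{\ell\}\subset F$ with $z_0\in\ell$. We regard $z_0$ as the base point of $\sL_0$, and take for $g_{z_0}$ the $a$-th power of a linear form vanishing at $z_0$. A general curve of each of the three families satisfies c), by Lemma \ref{layers} in the case of layers. At each of its base points it also satisfies
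$$\fm_z^{2a}\subset(g_z^2,\gamma)\cap(g_z,\gamma^2).$$

For every base point $z$ choose a general $x_z\in\fm_z$. The ideal $(g_z,x_z^{4a})$ defines a multiple structure on $f_z$. It is a theta curve, and we fix a generating residue $\xi_z$ on it. We say that $(Y,\xi)\in\sS^0$ is \emph{prepared} if:
\begin{itemize}
\item at the generic point of each base fibre $f_z$, the difference $\xi-\xi_z$ is killed by $\fm_z^{2a}$;
\item $Y\cap C=D$ for a general curve $C$ of each of the three families.
\end{itemize}
By the first condition, $\sI_Y$ kills $x_z^{2a}\xi_z$ at the generic point of $f_z$. Therefore
\begin{equation}\label{thick}
\sI_Y\subset(g_z,x_z^{2a})\subset(g_z,\gamma^2)
\end{equation}
there. This holds along all of $f_z$, since $(g_z,x_z^{2a})$ has no embedded points.

So Lemma \ref{glue} applies to a prepared residue and a general $C$. The result is again prepared for general $t$. The first condition persists because $(g_z^2,\gamma)$ kills $\eta_C$ at the generic point of $f_z$. The second persists by \eqref{thick} and semicontinuity, because the family $\sF$ is locally free along a general curve of each family.

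We start with the sum of $\xi_1$, of the $\xi_z$, and of a residue over a general rich set $N$ that cancels their obstruction. This is prepared. We then glue $r$ lines of $\sL_0$, each of which adds $(1,0)$ to $(d_1,d_2)$. Each point of $N$ contributes $(0,1)$. So for every large $r$ we can choose $|N|$ in such a way that the resulting residue $\xi_0$ satisfies \eqref{balance}, with charge $k_0=d_1(Y_1)+r$.

\subsection{The induction step}
We now glue general layers $\Gamma_1,\Gamma_2,\dots$, taken alternately from $\sL_1$ and $\sL_2$. Each adds $(d,d)$ to $(d_1,d_2)$. We choose $\eta_\Gamma$ to depend rationally on $\Gamma$. Let $Z_n\subset\sM$ be the closure of the family of bundles with residue
$$\xi_0+t_1\eta_{\Gamma_1}+\dots+t_n\eta_{\Gamma_n}+\xi_N,$$
where the $t_i$ and $\Gamma_i$ are general and $\xi_N$ is a general residue on $p^{-1}(N)$ with $\ob(\xi_N)=0$. It is irreducible, and its general member is an instanton of charge $k_0+nd$ lying in $\sM_a$.

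For a general $\sE\in Z_n$ and a general layer $\Gamma$ of either family, the section $s$ defines a bubble
$$b(\Gamma)=(\Gamma,L^{-1}_{|\Gamma}(D)).$$
It lies in $\sB(\sE)$ by Lemma \ref{glue} and Proposition \ref{boundary}. If $\Gamma$ belongs to the family used at the next step, then $\sF(\sE,b(\Gamma))\in Z_{n+1}$. These sheaves are not locally free, so
\begin{equation}\label{lower}
\dim Z_{n+1}\geq\dim Z_n+\rho+1.
\end{equation}

\section{Persistence of the section}\label{sec:persist}
In this section we prove the following result. It implies Theorem \ref{C}, since $k_0$ can be chosen in any residue class modulo $d$.

\begin{theorem}\label{persist}
For every large $n$ there is an irreducible component $\sD$ of $\sM$ containing $Z_n$ such that $H^0(\sE'\otimes L)\neq0$ for all $\sE'\in\sD$.
\end{theorem}

\subsection{The dimension count}

\begin{lemma}\label{isolated}
Let $\sE\in Z_n$ and $\Gamma_0\in\sL_i$ be general, with $i\in\{1,2\}$. Near $b(\Gamma_0)$, the set $\sB^+(\sE)$ consists of the bubbles $b(\Gamma)$ with $\Gamma\in\sL_i$. In particular it has dimension $\rho$ there.
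\end{lemma}
\begin{proof}
We only consider the open set of those $\Gamma\in\sC$ that miss $p^{-1}(N)$ and meet $Y$ in length at most $ed$. For a bubble $\iota:A\to\sE_{|\Gamma}$, put $j=s\wedge\iota\in H^0(L\otimes A^{-1})$.

\emph{Bubbles with $j\neq0$.} We let $\xi_N$ vary, which does not change $Y$. This twists $\sE_{|2\Gamma}$ by an element of $H=H^1(2\Gamma,L^{-2})$. The linear map
$$\Ext^1_{\pp^2}(\sI_N,\sO(-2a))\to H$$
so defined is onto. Indeed, its cokernel embeds in $H^0(\sI_N(2a+2d-3))^*$, which vanishes as $N$ is rich.

Fix $\Gamma$ and one of the finitely many possible line bundles $A$. The sheaf $Q=\sE_{|\Gamma}/L^{-1}$ is unchanged by twisting. Modulo torsion, $Q\otimes A^{-1}$ has degree at least $2ed>d(d-3)$, so it has no $H^1$. A map $A\to Q$ lifts to the twisted bundle when an obstruction in $H^1(L^{-1}\otimes A^{-1})$ vanishes. This obstruction is an affine function on $H$ whose linear part is multiplication by $j$, and that is onto because $\Gamma$ is integral. So the pairs formed by an element of $H$ and a map $\iota$ with $j\neq0$ have dimension
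$$\dim H+\chi(Q\otimes A^{-1})+\chi(L^{-1}\otimes A^{-1})=\dim H+\chi(\sE\otimes A^{-1})=\dim H+4d.$$

Twisting by an element $\eta$ of the subspace $H^1(\Gamma,L^{-2}(-d))\subset H$ preserves $\sE_{|\Gamma}$ and changes $\beta$ by $\pm j^2\eta$. These elements fill $H^1(\sO_\Gamma(1))$, which has dimension $\binom{d-2}2$. The values of $\beta$ allowed in $\sB^+$ form a set of dimension $3$.

We now divide by the scalars acting on $\iota$ and let $\Gamma$ vary. For general $\xi_N$, the bubbles in $\sB^+(\sE)$ with $j\neq0$ have dimension at most
$$\dim\sC+4d-1-\binom{d-2}2+3=8d+1.$$
By \eqref{rho}, their closure does not contain $b(\Gamma_0)$.

\emph{Bubbles with $j=0$.} Here $s_{|\Gamma}$ is a section of $A\otimes L$, so $Y\cap\Gamma$ has length $ed$. For $\Gamma$ near $\Gamma_0$, semicontinuity forces the length to be $1$ over each $z_i$ and $4$ over each $z_{ij}$. In particular $\bar\Gamma$ passes through all the base points of its family.

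Near the point of $\Gamma_0$ over $z=z_{ij}$, the ideal $\sI_Y$ contains an element congruent to $g_z$ modulo $\fm_z^{2a}$, by \eqref{thick} and a). The curve $\bar\Gamma$ meets each branch of $\{g_z=0\}$ with multiplicity at most $2$, since $\bar\Gamma_0$ does. If $\bar\Gamma$ were smooth at $z$, it would be transversal to one branch, and the length would be at most $3$. So $\bar\Gamma$ is singular at every $z_{ij}$. It follows that $Y\cap\Gamma=D$ and $A=L^{-1}(D)$. By Lemma \ref{layers} ii), $\Gamma$ is a layer.
\end{proof}

Let $\delta_n$ be the largest dimension of an irreducible component of $\sM$ containing $Z_n$.

\begin{proposition}\label{stable}
For all large $n$ we have $\delta_{n+1}=\delta_n+\rho+1$.
\end{proposition}
\begin{proof}
Take a component containing $Z_{n+1}$, of dimension $\delta_{n+1}$. By Proposition \ref{boundary}, its boundary gives a subvariety of $\sB$ of dimension $\delta_{n+1}-1$. This subvariety contains the pairs $(\sE,b(\Gamma))$, with $\sE\in Z_n$ general and $\Gamma$ a general layer of the next family. Its projection to $\sM$ has fibre dimension at most $\rho$ at such a pair, by Lemma \ref{isolated}. The closure of its image contains $Z_n$. Hence $\delta_{n+1}\leq\delta_n+\rho+1$.

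Together with \eqref{lower}, this shows that the non-negative integers $\delta_n-\dim Z_n$ do not increase. They are eventually constant, and from then on both inequalities are equalities.
\end{proof}

Fix $n$ such that this equality holds for $n$ and for $n+1$. We number the families so that the next two layers come from $\sL_1$ and $\sL_2$, in this order.

The preceding proof, applied to $Z_{n+2}$, gives a closed subvariety $\sV\subset\sB$ of dimension $\delta_{n+1}+\rho$. It contains the pairs $(\sE,b(\Gamma'))$ for general $(\sE,\Gamma')\in Z_{n+1}\times\sL_2$. Since its dimension is the largest possible, $\sV$ is a component of $\sB$, and it dominates a component $\sD'\supset Z_{n+1}$ of dimension $\delta_{n+1}$.

We degenerate once more. A bubble with curve $\Gamma'$ makes sense on any sheaf that is locally free along $\Gamma'$. In this sense, by Lemma \ref{glue}, the closure of $\sV$ contains $(\sF(\sE,b(\Gamma)),b(\Gamma'))$ for general $(\sE,\Gamma,\Gamma')\in Z_n\times\sL_1\times\sL_2$. Cutting it with the boundary of $\sD'$ and using Proposition \ref{boundary}, we get a closed subvariety
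$$\sW\subset\sB\times_\sM\sB,\qquad\dim\sW=\delta_{n+1}+\rho-1=\delta_n+2\rho,$$
containing all the general triples $(\sE,b(\Gamma),b(\Gamma'))$. By Lemma \ref{isolated}, $\sW$ dominates a component $\sD\supset Z_n$ of dimension $\delta_n$. This will be the component of Theorem \ref{persist}.

\subsection{Two bubbles that meet}
Consider a general pair of meeting layers $\Gamma\in\sL_1$ and $\Gamma'\in\sL_2$. It is obtained from general curves $\bar\Gamma,\bar\Gamma'$ by taking a general line through one of their common points, and general points $o,o'$ on this line. Each of the two layers is general in its family. They meet at a single point $q$, where $\Gamma$ is transversal to $S_{o'}$.

\begin{proposition}\label{align}
Let $\sE\in Z_n$ be general, and let $(\sE',b,b')\in\sW$ be near $(\sE,b(\Gamma),b(\Gamma'))$. If the curves of $b$ and $b'$ meet, then their line subbundles agree at the meeting point.
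\end{proposition}
\begin{proof}
We use as parameters the pairs $(\sF,C)\in\sD'\times\sC$ near $(\sF(\sE,b(\Gamma)),\Gamma')$. Restrict $\sF$ to the surface $S_o$ containing $C$. Near $q$ it has a presentation \eqref{relation}. After changing generators, $\lambda$ depends only on the parameters, and $x,y$ are coordinates on the surface in which $C=\{y=\tau\}$. Here $\tau$ is also a function of the parameters. The sheaf $\sF$ is singular exactly when $\lambda=0$. In that case its singular curve meets $C$ exactly when $\tau=0$.

For $x\neq0$ the restricted sheaf has the frame $u_1=m_1/x$, $u_2=m_3$. For $y\neq0$ it has the frame $u_1+\frac\lambda{xy}u_2$, $u_2$. When $\lambda=0$, the frame $u_1,u_2$ extends to a frame of the double dual, and $u_2$ spans the subbundle of the bubble that defines $\sF$.

Introduce a new parameter $c$, subject to the equation $\lambda=c\tau^2$. On $2C$ we have $y=\tau+\epsilon$ with $\epsilon^2=0$, so that $\lambda/y=c(\tau-\epsilon)$ when $\tau\neq0$. Define a vector bundle $\sG$ on $2C$ that equals $\sF$ away from $x=0$, and that has the frame
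$$u_1+\frac{c(\tau-\epsilon)}x\,u_2,\qquad u_2$$
near $x=0$. These bundles form a family over the enlarged parameter space. We have $\sG=\sF_{|2C}$ when $\tau\neq0$, and $\sG=(\sF^{\vee\vee})_{|2C}$ when $c=0$.

Consider the space of $(\sF,C,c,A)$, where $A\subset\sG_{|C}$ satisfies the conditions defining $\sB$. Where $\lambda\neq0$ it is an open subset of the part of $\sB$ over $\sD'$. The closure $\sV'$ of $\sV$ in it is therefore a union of irreducible components, of pure dimension $\delta_{n+1}+\rho$.

By the construction of $\sW$, the set $\sV'$ contains the points with $c=0$ given by general members of $\sW$. By continuity it contains the point $\mathbf v$ with $c=0$ given by $(\sE',b,b')$. At $\mathbf v$ we have $\tau=0$, and so
\begin{equation}\label{big}
\dim_{\mathbf v}(\sV'\cap\{\tau=0\})\geq\delta_{n+1}+\rho-1.
\end{equation}

On $\{\tau=0\}$ we have $\lambda=0$ and $\sG_{|C}=(\sF^{\vee\vee})_{|C}$, and $C$ meets the singular curve of $\sF$ at a point $q'$. Let $\alpha_1u_1+\alpha_2u_2$ generate $A$ near $q'$. The obstructions $\beta$ computed in $\sG$ and in $\sF^{\vee\vee}$ differ by the class of the principal part $\pm c\alpha_1^2/x$. This class is $c\,\alpha_1(q')^2\ev_{q'}$, up to a non-zero factor. Hence $(C,A)\in\sB^+(\sF^{\vee\vee})$.

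Suppose that the subbundles of $b$ and $b'$ do not agree. Then $\alpha_1(q')\neq0$ near $\mathbf v$. Since $\ev_{q'}$ and $\ev_o$ are independent, $c$ is determined by $(\sF,C,A)$. The sheaf $\sF$ moves in the boundary of $\sD'$, which has dimension $\delta_{n+1}-1$. The bubbles in $\sB^+(\sF^{\vee\vee})$ that meet the singular curve of $\sF$ have local dimension at most $\rho-1$. This holds at $(\sF(\sE,b(\Gamma)),b(\Gamma'))$ by Lemma \ref{isolated}, because a general layer misses $\Gamma$, and it holds nearby by semicontinuity. The total is at most $\delta_{n+1}+\rho-2$, contradicting \eqref{big}.
\end{proof}

\subsection{Gluing the subbundles}

\begin{proof}[Proof of Theorem \ref{persist}]
Choose a smooth connected pointed curve $(T,0)\to\sW$ that joins a general triple $(\sE,b(\Gamma),b(\Gamma'))$ to a general point of $\sW$. After a base change it carries a family of bundles $\sE_T$. It suffices to show that $\sE_t\otimes L$ has a section for $t$ near $0$. By semicontinuity the same then holds on $T$, and hence on $\sD$.

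At the generic point of $T$, the fibre of $\sW\to\sD$ has dimension at least $2\rho$, while $\sB(\sE_t)$ has dimension at most $\rho$ at each of the two bubbles. So the fibre contains a product of two $\rho$-dimensional components through these bubbles. After a further base change we get varieties $B^1,B^2\subset\sB\times_\sM T$, of relative dimension $\rho$ over $T$, such that $B^1\times_TB^2$ maps to $\sW$. Their fibres over $0$ pass through $b(\Gamma)$ and $b(\Gamma')$. By Lemma \ref{isolated}, after removing a closed subset, the fibre of $B^i$ over $0$ is set-theoretically a dense open subset of $\sL_i$.

Let $\sU^i\to F\times T$ be the universal curve over $B^i$, with the part over $\{G_i=0\}$ removed. Its reduced special fibre $\sU^i_0$ is smooth over $F$ with irreducible fibres. Indeed, passing through a given point is one linear condition on $w$ and one on $o$. So $\sU^i\to F\times T$ is equidimensional, hence open, near $\sU^i_0$.

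Let $F^\circ\subset F$ be the union of the open images of $\sU_0^1$ and $\sU_0^2$. A prime divisor not contained in $\{G_i=0\}$ meets a general layer of $\sL_i$ outside $\{G_i=0\}$. Since $G_1$ and $G_2$ are coprime, $F\setminus F^\circ$ has codimension at least two.

The subbundles define maps $\psi^i$ from $\sU^i$ to the bundle $\pp(\sE_T)$ of lines in $\sE_T$. We claim that $\psi^i=\psi^j$ near the special fibre of $\sU^i\times_{F\times T}\sU^j$, for all $i,j$. This special fibre is irreducible. Since $F\times T$ is smooth, every component that meets it has dimension one more, and therefore contains it. So it is enough to check the claim near a general point of the special fibre. For $i\neq j$ this is Proposition \ref{align}. For $i=j$, by openness we can compare both bubbles with one bubble of the other family through the same point.

Thus the $\psi^i$ descend to a section $\psi$ of $\pp(\sE_T)$ over a neighbourhood of $F^\circ\times\{0\}$. It is continuous by openness, hence holomorphic by Riemann's extension theorem. For $t=0$ it is the line spanned by $s$.

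By Levi's extension theorem (see \cite{Siu}), a meromorphic function on the product of a polydisc with a spherical shell in $\cc^2$ extends to the product with the ball. We apply this transversally to $F\setminus F^\circ$, and find that $\psi$ extends meromorphically over $F\times\Delta$ for a small disc $\Delta\subset T$. It defines an invertible subsheaf $\sO(-i,-j)\to\sE_T$ that is a subbundle near $F^\circ\times\{0\}$. Restricting to $F^\circ\times\{0\}$ gives $\sO(i,j)=L$. So $\sE_t\otimes L$ has a non-zero section for small $t$.
\end{proof}

\section{Universality of the moduli spaces}\label{sec:main}
We now combine Theorems \ref{curves} and \ref{persist}.

\begin{theorem}\label{main}
Let $X$ be an affine variety defined over $\Qbar$ and let $a$ be a sufficiently large even integer. For all large $k$ there are an irreducible component $\sD$ of $MI^s_F(k)$, an open subset $\sD^\circ\subset\sD$ contained in $\sM_a$, and a smooth surjective morphism $\sD^\circ\to X$.
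\end{theorem}
\begin{proof}
Carry out the construction of Section \ref{sec:construction} with a point $\xi_1\in\sS_X$ that lies on no other component of $\sS$. Choosing $k_0$ in each residue class modulo $d$, we reach every large $k=k_0+nd$. Let $\sD$ be the component given by Theorem \ref{persist}. Near a general $\sE\in Z_n$ it is contained in $\sM_a$. So the preimage $\tilde\sD\subset\sS^0$ of $\sD\cap\sM_a$ is dense and open in an irreducible component of $\sS^0$.

The residue of $\sE$ is the sum of three residues with disjoint supports: $\xi_1$, a residue on $p^{-1}(N)$, and a remaining part $\xi_2$. The connected component through $f_{z_0}$ has $d_2=4a^2$. The rest of the support of $\xi_2$ consists of layers and fibres. So $\xi_2$ and all nearby theta curves have the following property:
\begin{itemize}
\item[$(*)$] each connected component either has $d_2\leq4a^2$, or has no irreducible component that $p$ maps onto a line.
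\end{itemize}
In particular, no connected component of such a curve belongs to $\sS_X$.

Let $\sS_3\subset\sS$ be the smooth open subset of unions of fibres over rich sets of cardinality $|N|$. By Lemma \ref{rich}, the map $\ob:\sS_3\to H^2(L^{-2})$ is smooth and surjective with irreducible fibres. Since sums with disjoint supports are \'etale, there is a component $\sS_2$ of $\sS$ through $\xi_2$ such that the variety
$$U=\Bigl\{(\xi'_1,\xi'_2,\xi'_3)\in\sS_X\times\sS_2\times\sS_3\ \Big|\ \text{disjoint supports},\ \sum\ob(\xi_i')=0\Bigr\}$$
dominates $\tilde\sD$. We replace $\sS_2$ by a smooth dense open subset that satisfies $(*)$ and meets no other component of $\sS$.

The map $U\to\sS_X\to X$ is smooth. It is surjective, because a general translate of a curve of $\sS_X$ misses any given curve.

The sum $U\to\tilde\sD$ is \'etale. Indeed, a point of $\tilde\sD$ near $\xi_1'+\xi_2'+\xi_3'$ is uniquely a sum of nearby residues $\xi_i''$, with $\xi_2''\in\sS_2$ and $\xi''_3\in\sS_3$. For a dense set of such points, some connected component belongs to $\sS_X$. By $(*)$ and a comparison of degrees, this component is $\xi_1''$. As $\sS_X$ is locally closed, $\xi_1''\in\sS_X$ for all nearby points.

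So $U\to\sD$ is smooth, with open image $\sD^\circ\subset MI^s_F(k)$. By $(*)$ again, a bundle in $\sD^\circ$ determines the curve of $\xi_1'$. Hence $U\to X$ descends to a morphism $\sD^\circ\to X$, which is smooth and surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For i), take for $X$ an affine neighbourhood of the given singular point. A singular point of a component is a singular point of $MI^s_F(k)$. For ii), take an affine open subset of an abelian variety defined over $\Qbar$. For iii), note that $a$ is the least integer $i$ with $H^0(\sE(i,0))\neq0$ for $\sE\in\sD^\circ$. So different values of $a$ in Theorem \ref{main} give different components.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[i)] By Proposition \ref{stable}, for fixed $X$ and $a$ the ratio $\dim\sD/k$ tends to $(\rho+1)/d>8$. So for large $k$ our components differ from the one of dimension $8k-3$ constructed in \cite{MMP}.
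\item[ii)] Theorem \ref{main} concerns components with their reduced structure. We do not determine the scheme structure of $MI^s_F(k)$ along $\sD^\circ$, and other components may meet $\sD^\circ$. We also do not know whether $MI^s_F(k)$ is connected.
\end{enumerate}
\end{remark}

\end{document}
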